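# Non-semisimple CFT/TFT correspondence: Factorisation by cutting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofer and Runkel proved, under four technical assumptions, that a 3d defect TFT extending the non-semisimple surgery TFT of De Renzi et al. yields a full 2d CFT in the form of a braided monoidal oplax natural transformation. We give a simpler proof. The main step is to cut conformal blocks open along a projective generator. This operation is injective, and it reduces factorisation to one identity of bordisms which can be read off from the definitions. Intervals and circles are treated together, no pictures are needed, and two of the four assumptions are never used. We also show that left exactness of the field content alone is enough.

## 1 Introduction

To pass from a chiral to a full conformal field theory, one has to choose a vector in each space of conformal blocks, compatibly with diffeomorphisms and with the gluing of world sheets. In the TFT construction these vectors are the values of a three-dimensional topological field theory on the so-called connecting manifolds. Compatibility with gluing, known as factorisation, is the hard part. In this article we give a short proof of it for finite, not necessarily semisimple, chiral data.

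### 1.1 Background and previous results

For rational CFTs the construction goes back to [FFFS, FRS]. Factorisation was proved in [FjFRS], and in the presence of defect lines in [FFS]. Other routes to correlators use string-nets [FSY] or, beyond semisimplicity, the methods of [FS, W].

The TFT construction was extended to non-semisimple modular tensor categories by Hofer and Runkel in [HR2], see also [Ho]. It rests on the TFT of [DGGPR] and the modular functor of [HR1]. Their proof of factorisation [HR2, Sec. 5.5] is the only one we know in this generality. It assumes that certain defect bordisms realise a coend and the unit of an adjunction. It then exhibits a further bordism for the horizontal composite of two correlators, and checks a square and a triangle of bordisms pictorially. Intervals and circles are handled separately, the latter in the wedge presentation of [FjFRS].

### 1.2 Statement of the main results

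Let $\mathcal C$ be a modular tensor category, $V$ its 3d TFT, and $\mathrm{Bl}$ the resulting modular functor on world sheets.

**Theorem** (Theorem 4.3). *Let $Z$ be a 3d defect TFT which extends $V$ and satisfies Assumptions A and B of Section 4.1. Then evaluating $Z$ on the connecting manifolds defines a braided monoidal oplax natural transformation $\mathrm{Cor}\colon\Delta_\Bbbk\Rightarrow\mathrm{Bl}$.*

Assumption A asks for left exactness and Assumption B for non-degenerate two-point correlators. Together they are the first and the last of the four hypotheses of [HR2], so the theorem contains the main result of that paper.

The idea is to compare the two sides of the factorisation identity after cutting them open again. Attaching 2-handles labelled by a projective generator gives an injective map $k$ on conformal blocks. If $c_1,c_2$ are the correlators of two world sheets and $c_{21}$ is that of their composite, we find

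$$k(c_{21})=c_2\cdot\rho\cdot c_1,\qquad k(c_2*c_1)=c_2\cdot\kappa\cdot c_1 ,$$

where $*$ is the gluing of blocks. The tensors $\rho$ and $\kappa$ depend only on the 1-manifold along which we glue. Taking both world sheets to be cylinders shows that $\rho=\kappa$, and factorisation follows.

We also obtain the following supplement, on which the theorem does not depend.

**Proposition** (Proposition 5.1). *Assumption A implies Assumption B.*

The construction of $\mathrm{Cor}$ is that of [HR2], and the short arguments for covariance and monoidality are essentially the ones given there. We use no result of that paper. Cutting a connecting manifold along a sphere and inserting dual bases is familiar from the rational case [FFFS, FjFRS]. Our map $k$ is similar in spirit to the cutting maps for projective objects in [CGHP]. Describing correlators as vectors attached to a fixed object of fields follows [FS]. What we add is the use of $k$ to reduce factorisation to the case of cylinders, and the proposition above.

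Section 2 fixes algebraic notation. In Section 3 we recall the modular functor and prove two lemmas on cutting, neither of which involves defects. The theorem is proved in Section 4. Section 5 contains the proposition and its application to the diagonal CFT.

### Conventions

The field $\Bbbk$ is algebraically closed of characteristic zero, $\mathrm{vect}$ denotes finite-dimensional vector spaces, and $I=[0,1]$. Manifolds are compact and oriented, and corners are smoothed tacitly. We suppress associators and unitors of 2-categories.

## 2 Algebraic preliminaries

We write $f\cdot a$ and $a\cdot f$ for the action of a morphism $f$ on an element $a$ of a covariant and a contravariant functor, respectively. We need four standard facts about finite linear categories, see [EGNO, Sec. 1.8, 1.11] and [HR1, Sec. 2].

**(F1)** Every left exact functor $H\colon\mathcal A\to\mathrm{vect}$ has a *universal element* $a\in H(A)$, meaning that $f\mapsto f\cdot a$ is a bijection $\mathrm{Hom}(A,X)\to H(X)$ for all $X$. A natural transformation out of $H$ is determined by its value on $a$. The same holds for contravariant functors.

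**(F2)** Left exact functors on a Deligne product, and natural transformations between them, are equivalent to their restrictions to pure tensors. Any functor which is linear and left exact in each variable arises in this way.

**(F3)** In the 2-category $\mathcal P\mathrm{rof}$ of finite linear categories and left exact profunctors, composition is the left exact coend
$$(H'\diamond H)(X,Y)=\oint^{A}H'(A,Y)\otimes H(X,A).$$
Denote the class of $b\otimes a$ by $[b\otimes a]$. If $a\in H(X,A)$ is universal for $H(X,-)$, then $b\mapsto[b\otimes a]$ is a bijection $H'(A,Y)\to(H'\diamond H)(X,Y)$.

**(F4)** If $P$ is a projective generator of $\mathcal C$, then $P\boxtimes\dots\boxtimes P$ is a projective generator of $\mathcal C^{\boxtimes n}$.

We fix such a $P$ and denote all of its Deligne powers by $P$ as well.

## 3 Defect TFTs and modular functors

### 3.1 Defect TFTs and world sheets

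The TFT $V$ of [DGGPR] is a symmetric monoidal functor on *admissible* bordisms with $\mathcal C$-labelled ribbon graphs. In the convention of [HR1], a bordism is admissible if every component which misses the outgoing boundary contains a ribbon with a projective label.

As in [HR2, Sec. 5.1], $Z$ is a symmetric monoidal functor on 3d defect bordisms with a single bulk phase. Its restriction to admissible ribbon bordisms is identified with $V$ by a monoidal natural isomorphism. We allow $Z$ to be defined only on a symmetric monoidal subcategory. This subcategory must contain the admissible ribbon bordisms, as well as every defect bordism all of whose components meet the outgoing boundary.

Let $\mathfrak{WS}$ be the symmetric monoidal (2,1)-category of world sheets labelled by the defect data of $Z$. Its objects $\Gamma$ are labelled stratified 1-manifolds. Its 1-morphisms $\Sigma\colon\Gamma\to\Gamma'$ are labelled stratified open-closed bordisms, and its 2-morphisms are isotopy classes of isomorphisms. The double $\widehat\Gamma$ is $\Gamma\sqcup-\Gamma$ glued along $\partial\Gamma$, and $\widehat\Sigma$ is $\Sigma\sqcup-\Sigma$ glued along the free boundary. Doubles carry no defects.

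Put $\mathcal C_\Gamma=\mathcal C^{\boxtimes\pi_0(\widehat\Gamma)}$. For a pure tensor $X\in\mathcal C_\Gamma$, let $D^X$ be the union of standard discs bounding $\widehat\Gamma$, with framed centres labelled by the factors of $X$. Capping off $\widehat\Sigma$ with $-D^X$ and $D^Y$ gives a closed marked surface $\widehat\Sigma^{X,Y}$. A product $D^X\times I$ always contains the straight ribbons over the centres.

### 3.2 The modular functor

By [HR1, Thm. 4.10 and Sec. 5] there is a symmetric monoidal 2-functor $\mathrm{Bl}\colon\mathfrak{WS}\to\mathcal P\mathrm{rof}$ with $\mathrm{Bl}(\Gamma)=\mathcal C_\Gamma$, described as follows.

**(M1)** On pure tensors, $\mathrm{Bl}(\Sigma)(X,Y)=V(\widehat\Sigma^{X,Y})$. State spaces of $V$ are left exact in each label [HR1, Lem. 4.3]. Morphisms of labels act by coupons and diffeomorphisms by mapping cylinders. The monoidal structure comes from that of $V$ and from re-indexing Deligne factors.

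**(M2)** The unit constraint $\mathrm{Hom}(X,Y)\cong\mathrm{Bl}(\mathrm{id}_\Gamma)(X,Y)$ sends the identity of a pure tensor $X$ to the vector defined by the balls $D^X\times I$.

**(M3)** Let $\Xi'$ arise from a surface $\Xi$ by gluing two boundary circles. Let $G_X$ be the cylinder over the capped surface $\Xi(X,X)$, with a 1-handle with core labelled $X$ attached along the two caps. Then the maps $V(G_X)$ exhibit the blocks of $\Xi'$ as the left exact coend over $X\in\mathcal C$ of the blocks of $\Xi$ [HR1, Prop. 4.8]. The compositor of $\mathrm{Bl}$ applies this to one circle after the other.

The universal property in (M3) is among functors left exact in the remaining labels. These may include auxiliary marked points, eventually labelled by the tensor unit, which we keep away from all handles.

For $\Sigma_1\colon\Gamma_1\to\Gamma$ and $\Sigma_2\colon\Gamma\to\Gamma_2$, and for $a\in\mathrm{Bl}(\Sigma_1)(X,A)$ and $b\in\mathrm{Bl}(\Sigma_2)(A,Y)$, we write
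$$b*a\in\mathrm{Bl}(\Sigma_2\diamond\Sigma_1)(X,Y)$$
for the image of $[b\otimes a]$ under the compositor. Since $\mathrm{Bl}$ is a 2-functor, $*$ is associative. For a morphism $f$, viewed as a block of the cylinder, we have $f*a=f\cdot a$ and $b*f=b\cdot f$.

### 3.3 The anomaly

Surfaces carry Lagrangian subspaces and bordisms carry integer weights. The weight of a composite $N'\circ N$ is corrected by the Maslov index $\mu(N_*\lambda,\lambda',N'^*\lambda'')$. The standard Lagrangian of a double is an eigenspace of the reflection $\tau$ exchanging its two sheets. In (M3) the Lagrangian is pushed forward along each $G_X$, and a final cylinder restores the standard one.

All our bordisms have weight zero, and no correction ever occurs. Indeed, every composition below is of one of two kinds.

* *One factor is $G=G_X$.* Its target carries $G_*\lambda$. Also $G^*G_*\lambda=\lambda$, because the first homology of the source injects into $H_1(G)$. Hence two arguments of $\mu$ agree and $\mu=0$.
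* *Ignoring labels, $\tau$ extends over both factors and preserves all Lagrangians.* Since $\tau$ reverses the intersection form, $\mu=-\mu=0$. This argument is due to [FFFS].

We can therefore ignore weights from now on.

### 3.4 Cutting conformal blocks

Let $\Sigma_1\colon\Gamma_1\to\Gamma$ and $\Sigma_2\colon\Gamma\to\Gamma_2$ be world sheets. Take the cylinder over $\widehat{\Sigma_2\diamond\Sigma_1}{}^{X,Y}$ and attach the 2-handles $D^P\times I$ along a bicollar of $\widehat\Gamma$ in its outgoing boundary. This gives an admissible bordism
$$K\colon\ \widehat{\Sigma_2\diamond\Sigma_1}{}^{X,Y}\longrightarrow\widehat\Sigma_2^{P,Y}\sqcup\widehat\Sigma_1^{X,P}.$$
The handles avoid the marked points, so $V(K)$ is natural in $X$ and $Y$. By (F2) it extends to a natural transformation
$$k\colon\ \mathrm{Bl}(\Sigma_2\diamond\Sigma_1)(X,Y)\longrightarrow\mathrm{Bl}(\Sigma_2)(P,Y)\otimes\mathrm{Bl}(\Sigma_1)(X,P).$$
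It commutes with diffeomorphisms of $\Sigma_1$ and of $\Sigma_2$.

For $\Sigma_1=\Sigma_2=\mathrm{id}_\Gamma$ and $A\in\mathcal C_\Gamma$ we set
$$\kappa_A:=k(\mathrm{id}_A)\in\mathrm{Hom}(P,A)\otimes\mathrm{Hom}(A,P).$$
For a tensor $\kappa=\sum_i r_i\otimes s_i$ we abbreviate $b\cdot\kappa\cdot a=\sum_i(b\cdot r_i)\otimes(s_i\cdot a)$. Naturality of $k$ gives
$$\kappa_A\cdot p=k(p)=p\cdot\kappa_P\qquad\text{for all }p\colon P\to A.\tag{3.1}$$

**Lemma 3.1.** *For $a\in\mathrm{Bl}(\Sigma_1)(X,A)$ and $b\in\mathrm{Bl}(\Sigma_2)(A,Y)$ we have $k(b*a)=b\cdot\kappa_A\cdot a$.*

*Proof.* We first note that $k$ commutes with gluing on a further world sheet at $\Gamma_1$ or $\Gamma_2$. Such a gluing proceeds one circle at a time, and $K$ makes sense for each partly glued surface. We have $K\circ G_X=G_X\circ K$, since the handles are attached in disjoint places. By the universal property in (M3), the map $V(K)$ after each step is thus the one induced on coends by $V(K)$ before the step. It also commutes with the final cylinder. Hence $k$ commutes with the compositor.

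Now insert two cylinders between $\Sigma_1$ and $\Sigma_2$ and cut between them. This gives
$$k(b*a)=k(b*\mathrm{id}_A*a)=b\cdot k(\mathrm{id}_A)\cdot a.\qquad\square$$

**Lemma 3.2.** *The map $k$ is injective.*

*Proof.* By (M2), $\kappa_P$ is the value of $V$ on two copies of $D^P\times I$ glued along $\widehat\Gamma\times I$. This is the coevaluation cylinder over $N=D^P\cup_{\widehat\Gamma}-D^P$. Every component of $N$ has a projective marked point, so the evaluation cylinder is admissible too. The zig-zag identities then show that $\kappa_P=\sum_i r_i\otimes s_i$ for two bases $(r_i)$ and $(s_i)$ of $\mathrm{End}(P)$.

Suppose $k(v)=0$. Choose $a\in\mathrm{Bl}(\Sigma_1)(X,A)$ universal for $\mathrm{Bl}(\Sigma_1)(X,-)$. By (F3) we can write $v=b*a$. Lemma 3.1 gives $b\cdot\kappa_A\cdot a=0$, and so $b\cdot\kappa_A=0$ by universality of $a$.

For any $p\colon P\to A$, equation (3.1) now yields $\sum_i(b\cdot p\cdot r_i)\otimes s_i=0$. The $s_i$ are linearly independent and the span of the $r_i$ contains $\mathrm{id}_P$, so $b\cdot p=0$. By (F4) there is an epimorphism $P^{\oplus m}\to A$, and the left exact functor $\mathrm{Bl}(\Sigma_2)(-,Y)$ turns it into an injection. Thus $b=0$ and $v=0$. $\square$

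## 4 TFT construction of full 2d CFT

### 4.1 Field content and correlators

The *connecting manifolds* are
$$M_\Gamma=\Gamma\times[-1,1]/\!\sim,\qquad M_\Sigma=\Sigma\times[-1,1]/\!\sim ,$$
where $(x,t)\sim(x,-t)$ for $x$ in $\partial\Gamma$ and in the free boundary of $\Sigma$, respectively. The defects are given by the copy of $\Gamma$ or $\Sigma$ at $t=0$. We have $\partial M_\Gamma=\widehat\Gamma$ and $\partial M_\Sigma=-M_\Gamma\cup\widehat\Sigma\cup M_{\Gamma'}$, as well as
$$M_{\Sigma_2\diamond\Sigma_1}=M_{\Sigma_2}\cup_{M_\Gamma}M_{\Sigma_1}.\tag{4.1}$$

Let $M_\Gamma^X=M_\Gamma\cup D^X$, which is a union of defect spheres. The *connecting bordism*
$$M_\Sigma^{X,Y}\colon\ M_{\Gamma'}^Y\sqcup-M_\Gamma^X\longrightarrow\widehat\Sigma^{X,Y}$$
is obtained by gluing cylinders over $-M_\Gamma^X$ and $M_{\Gamma'}^Y$ to the faces $-M_\Gamma$ and $M_{\Gamma'}$ of $M_\Sigma$. Absorbing the collars over these faces, we see that $M_\Sigma^{X,Y}$ is just $M_\Sigma$ with 2-handles $D^X\times I$ and $D^Y\times I$ attached along a collar of $\partial\widehat\Sigma$ in $\widehat\Sigma$.

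Set $\mathrm{Cor}_\Gamma(X)=Z(M_\Gamma^X)$ and $\mathrm{Cor}_\Gamma^\dagger(X)=Z(-M_\Gamma^X)$. Via coupons, these are a covariant and a contravariant functor of the labels. Coupons slide along the ribbons in the handles, so
$$z_\Sigma:=Z(M_\Sigma^{X,Y})\colon\ \mathrm{Cor}_{\Gamma'}(Y)\otimes\mathrm{Cor}_\Gamma^\dagger(X)\longrightarrow\mathrm{Bl}(\Sigma)(X,Y)$$
is natural in $X$ and $Y$.

**Assumption A.** The functors $\mathrm{Cor}_\Gamma$ and $\mathrm{Cor}_\Gamma^\dagger$ are linear and left exact in each label.

By (F2), these functors and the maps $z_\Sigma$ then extend to the Deligne products.

**Assumption B.** For each $\Gamma$ there are an object $F_\Gamma\in\mathcal C_\Gamma$ and universal elements $u_\Gamma\in\mathrm{Cor}_\Gamma(F_\Gamma)$ and $u_\Gamma^\dagger\in\mathrm{Cor}_\Gamma^\dagger(F_\Gamma)$ with $z_{\mathrm{id}_\Gamma}(u_\Gamma\otimes u_\Gamma^\dagger)=\mathrm{id}_{F_\Gamma}$.

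Equivalently, $\mathrm{Cor}_\Gamma\cong\mathrm{Hom}(F_\Gamma,-)$ and $\mathrm{Cor}^\dagger_\Gamma\cong\mathrm{Hom}(-,F_\Gamma)$ in such a way that $z_{\mathrm{id}_\Gamma}$ is composition. Composition is the counit of the adjunction between these two profunctors, and this is how the condition is phrased in [HR2]. The unit of the adjunction is $[u_\Gamma^\dagger\otimes u_\Gamma]$.

The triple $(F_\Gamma,u_\Gamma,u^\dagger_\Gamma)$ is unique up to unique isomorphism. For $(F_\Gamma,u_\Gamma)$ this is the Yoneda lemma, and $u_\Gamma^\dagger$ is then fixed because $z_{\mathrm{id}_\Gamma}(u_\Gamma\otimes-)$ is bijective. Since $Z$ is monoidal, a product of such triples is a triple for the disjoint union. We may therefore assume that
$$F_\Gamma=\boxtimes_\gamma F_\gamma,\qquad u_\Gamma=\otimes_\gamma u_\gamma,\qquad u^\dagger_\Gamma=\otimes_\gamma u^\dagger_\gamma,\tag{4.2}$$
where $\gamma$ runs over the components of $\Gamma$.

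Let $\Delta_\Bbbk$ be the constant 2-functor with value $\mathrm{vect}$. The 1-morphism components of $\mathrm{Cor}\colon\Delta_\Bbbk\Rightarrow\mathrm{Bl}$ are the functors $\mathrm{Cor}_\Gamma$. The 2-morphism component $\mathrm{Cor}_\Sigma\colon\mathrm{Cor}_{\Gamma'}\Rightarrow\mathrm{Bl}(\Sigma)\diamond\mathrm{Cor}_\Gamma$ is the mate of $z_\Sigma$ under the adjunction. It is thus determined by
$$\mathrm{Cor}_\Sigma(u_{\Gamma'})=[c_\Sigma\otimes u_\Gamma],\qquad c_\Sigma:=z_\Sigma(u_{\Gamma'}\otimes u_\Gamma^\dagger)\in\mathrm{Bl}(\Sigma)(F_\Gamma,F_{\Gamma'}).$$

By (F1), the axioms of an oplax natural transformation can be tested on the universal elements. For instance, applying $\mathrm{Cor}_{\Sigma_2}$, then $\mathrm{Cor}_{\Sigma_1}$, then the compositor sends $u_{\Gamma_2}$ to $[(c_{\Sigma_2}*c_{\Sigma_1})\otimes u_{\Gamma_1}]$. Using (F3), the three axioms become:

1. *Covariance:* $\mathrm{Bl}(f)(c_\Sigma)=c_{\Sigma'}$ for every 2-morphism $f\colon\Sigma\Rightarrow\Sigma'$.
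2. *Factorisation:* $c_{\Sigma_2\diamond\Sigma_1}=c_{\Sigma_2}*c_{\Sigma_1}$.
3. *Unitality:* $c_{\mathrm{id}_\Gamma}=\mathrm{id}_{F_\Gamma}$.

Unitality is Assumption B. We now supply the monoidal structure and check the other two axioms.

### 4.2 Monoidality

The monoidal structure of $Z$ provides the two invertible cells required in [SP, Def. 2.7]. The cell $\Pi$ matches $u_\Gamma\otimes u_{\Gamma'}$ with $u_{\Gamma\sqcup\Gamma'}$, and the cell $\Upsilon$ matches $1\in\Bbbk$ with $u_\varnothing$. The modification axiom for $\Pi$ reads $c_{\Sigma\sqcup\Sigma'}=c_\Sigma\otimes c_{\Sigma'}$. It holds because the connecting bordism of a disjoint union is the disjoint union of the connecting bordisms.

There remain the associativity axiom, the two unit axioms and the braiding axiom. Besides $\Pi$ and $\Upsilon$, they involve the coherence cells of $\mathrm{Bl}$ and the components of $\mathrm{Cor}$ at the associator, unitors and braiding of $\mathfrak{WS}$.

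These 1-morphisms of $\mathfrak{WS}$ are disjoint unions of cylinders $\mathrm{id}_\gamma$ with re-indexed ends. By (4.2) and unitality, their correlators are $\otimes_\gamma\mathrm{id}_{F_\gamma}$. By (M1), the coherence cells of $\mathrm{Bl}$ only re-index factors. Consequently both sides of each axiom send the universal element $\otimes_\gamma u_\gamma$ to $\otimes_\gamma u_\gamma$, with the factors indexed as in their common target. They agree by (F1).

### 4.3 Covariance

Let $f\colon\Sigma\to\Sigma'$ be an isomorphism of world sheets compatible with the boundary parametrisations. The map $f\times\mathrm{id}_{[-1,1]}$ descends to the connecting manifolds and extends by the identity over the attached cylinders. The result is an isomorphism of defect manifolds $M_\Sigma^{X,Y}\to M_{\Sigma'}^{X,Y}$. It is the identity on the incoming boundary and the double of $f$ on the outgoing one.

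Hence $M_{\Sigma'}^{X,Y}$ is the composite of $M_\Sigma^{X,Y}$ with the mapping cylinder of this double. We obtain $z_{\Sigma'}=\mathrm{Bl}(f)\circ z_\Sigma$, which gives covariance.

### 4.4 Factorisation

Let $\Sigma_1\colon\Gamma_1\to\Gamma$ and $\Sigma_2\colon\Gamma\to\Gamma_2$ be world sheets, with $\Gamma$ arbitrary. Denote by $E$ the cylinder $M_\Gamma^P\times I$, regarded as a bordism $\varnothing\to-M_\Gamma^P\sqcup M_\Gamma^P$.

**Lemma 4.1.** *For pure tensors $X$ and $Y$, there is an equality of defect bordisms*
$$K\circ M_{\Sigma_2\diamond\Sigma_1}^{X,Y}=\big(M_{\Sigma_2}^{P,Y}\sqcup M_{\Sigma_1}^{X,P}\big)\circ(\mathrm{id}\sqcup E\sqcup\mathrm{id}).$$

*Proof.* By (4.1), the left-hand side is $M_{\Sigma_2}\cup_{M_\Gamma}M_{\Sigma_1}$ with the handles for $X$ and $Y$, together with handles $D^P\times I$ attached along a bicollar of $\widehat\Gamma=\partial M_\Gamma$. Cut it along the closed surface $M_\Gamma\cup(D^P\times\{\tfrac12\})=M_\Gamma^P$. Each $M_{\Sigma_i}$ keeps one half of $D^P\times I$, so the two pieces are the connecting bordisms $M_{\Sigma_2}^{P,Y}$ and $M_{\Sigma_1}^{X,P}$. Composing with $E$ glues them back together. $\square$

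**Proposition 4.2.** *We have $c_{\Sigma_2\diamond\Sigma_1}=c_{\Sigma_2}*c_{\Sigma_1}$.*

*Proof.* Write $F=F_\Gamma$. Since $u_\Gamma^\dagger$ and $u_\Gamma$ are universal, $Z(E)=u_\Gamma^\dagger\cdot\rho\cdot u_\Gamma$ for a unique
$$\rho\in\mathrm{Hom}(P,F)\otimes\mathrm{Hom}(F,P).$$
This tensor depends only on $\Gamma$.

Apply $Z$ to Lemma 4.1. Both sides are natural in $X$ and $Y$, so by (F2) the resulting identity holds for all objects of the Deligne products. Evaluating it on $u_{\Gamma_2}\otimes u_{\Gamma_1}^\dagger$ and using naturality of $z_{\Sigma_1}$ and $z_{\Sigma_2}$ gives
$$k(c_{\Sigma_2\diamond\Sigma_1})=c_{\Sigma_2}\cdot\rho\cdot c_{\Sigma_1}.\tag{4.3}$$

Consider first $\Sigma_1=\Sigma_2=\mathrm{id}_\Gamma$. By unitality and covariance, all three correlators in (4.3) are $\mathrm{id}_F$, and the equation reads $\kappa_F=\rho$. For general $\Sigma_1$ and $\Sigma_2$, equation (4.3) and Lemma 3.1 therefore give
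$$k(c_{\Sigma_2\diamond\Sigma_1})=c_{\Sigma_2}\cdot\kappa_F\cdot c_{\Sigma_1}=k(c_{\Sigma_2}*c_{\Sigma_1}).$$
The claim follows because $k$ is injective by Lemma 3.2. $\square$

All axioms have now been verified.

**Theorem 4.3.** *Let $Z$ be a 3d defect TFT which extends $V$ and satisfies Assumptions A and B. Then the functors $\mathrm{Cor}_\Gamma$ and the transformations $\mathrm{Cor}_\Sigma$, obtained by evaluating $Z$ on the connecting manifolds, form a braided monoidal oplax natural transformation*
$$\mathrm{Cor}\colon\Delta_\Bbbk\Longrightarrow\mathrm{Bl}$$
*of symmetric monoidal 2-functors $\mathfrak{WS}\to\mathcal P\mathrm{rof}$, that is, a full conformal field theory based on $\mathrm{Bl}$.*

## 5 Non-degeneracy and the diagonal CFT

The zig-zag argument used for Lemma 3.2 also removes Assumption B.

**Proposition 5.1.** *Assumption A implies Assumption B.*

*Proof.* By (F1) there are universal elements $u\in\mathrm{Cor}_\Gamma(F)$ and $u'\in\mathrm{Cor}^\dagger_\Gamma(F')$. Put
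$$c=z_{\mathrm{id}_\Gamma}(u\otimes u')\in\mathrm{Hom}(F',F).$$
It suffices to show that $c$ is invertible, for then $(F,u,u'\cdot c^{-1})$ is a triple as required.

The balls $D^P\times I$, read as a bordism $\widehat{\mathrm{id}_\Gamma}{}^{P,P}\to\varnothing$, are admissible. They define a linear form $t$ on $\mathrm{End}(P)$. Their composite with $M_{\mathrm{id}_\Gamma}^{P,P}$ is the evaluation cylinder over $M_\Gamma^P$, which therefore lies in the domain of $Z$. This cylinder satisfies the zig-zag identities with $E$. Hence the pairing
$$\mathrm{Hom}(F,P)\otimes\mathrm{Hom}(P,F')\to\Bbbk,\qquad g\otimes f\mapsto t(g\circ c\circ f)$$
is non-degenerate.

It follows that $\mathrm{Hom}(P,\ker c)=0$ and $\mathrm{Hom}(\operatorname{coker}c,P)=0$. Projective and injective objects of the finite tensor category $\mathcal C_\Gamma$ coincide [EGNO, Sec. 6.1], so $P$ is a cogenerator as well as a generator. Thus the kernel and cokernel of $c$ vanish. $\square$

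The diagonal CFT is the case $Z=V$, where defect lines and free boundaries are read as ribbons. Here $M_\Gamma^X$ is a union of marked spheres, and Assumption A is part of (M1).

**Corollary 5.2.** *For every modular tensor category $\mathcal C$, evaluating $V$ on the connecting manifolds defines a full conformal field theory with boundary conditions and line defects labelled by $\mathcal C$.*

In [HR2, Sec. 6.1–6.2] this is obtained by computing the field content and the two-point correlators explicitly. The argument above needs neither computation.

## References

[CGHP] F. Costantino, N. Geer, B. Haïoun, B. Patureau-Mirand, *Skein (3+1)-TQFTs from non-semisimple ribbon categories*, arXiv:2306.03225.

[DGGPR] M. De Renzi, A. M. Gainutdinov, N. Geer, B. Patureau-Mirand, I. Runkel, *3-dimensional TQFTs from non-semisimple modular categories*, Selecta Math. 28 (2022), arXiv:1912.02063.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

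[FFFS] G. Felder, J. Fröhlich, J. Fuchs, C. Schweigert, *Correlation functions and boundary conditions in RCFT and three-dimensional topology*, Compositio Math. 131 (2002), arXiv:hep-th/9912239.

[FFS] J. Fjelstad, J. Fuchs, C. Stigner, *RCFT with defects: Factorization and fundamental world sheets*, arXiv:1202.3929.

[FjFRS] J. Fjelstad, J. Fuchs, I. Runkel, C. Schweigert, *TFT construction of RCFT correlators V: Proof of modular invariance and factorisation*, Theory Appl. Categ. 16 (2006), arXiv:hep-th/0503194.

[FRS] J. Fuchs, I. Runkel, C. Schweigert, *TFT construction of RCFT correlators I: Partition functions*, Nucl. Phys. B 646 (2002), arXiv:hep-th/0204148.

[FS] J. Fuchs, C. Schweigert, *Consistent systems of correlators in non-semisimple conformal field theory*, Adv. Math. 307 (2017).

[FSY] J. Fuchs, C. Schweigert, Y. Yang, *String-net models for pivotal bicategories*, arXiv:2302.01468.

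[Ho] A. Hofer, *Defects in non-semisimple 3d topological field theory and 2d logarithmic conformal field theory*, PhD thesis, Universität Hamburg, 2025.

[HR1] A. Hofer, I. Runkel, *Modular functors from non-semisimple 3d TFTs*, arXiv:2405.18038.

[HR2] A. Hofer, I. Runkel, *Non-semisimple CFT/TFT correspondence I: General setup*, arXiv:2511.21231.

[SP] C. Schommer-Pries, *The classification of two-dimensional extended topological field theories*, arXiv:1112.1000.

[W] L. Woike, *The construction of correlators in finite rigid logarithmic conformal field theory*, arXiv:2507.22841.
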